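# A saturated, Δ₁-definable nonstationary ideal with a Δ¹₄ well-order and arbitrarily large continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffelner forced over $M_1$ that $\mathrm{NS}_{\omega_1}$ is saturated and $\Delta_1(\{\omega_1\})$-definable and that the reals have a $\Delta^1_4$ well-order. In his model $2^{\aleph_0}=\aleph_2$. From the same hypothesis we obtain these conclusions with an arbitrarily large continuum. Our models also satisfy Martin's Axiom for σ-linked posets and $\Sigma^1_n$-uniformization for all $n\ge4$, and have a $\Delta_1(\{\omega_1\})$ well-order of all of $H(\omega_2)$. For continuum $\aleph_2$ we obtain full Martin's Axiom.

## 1. Introduction

Write NS for the nonstationary ideal on $\omega_1$. Throughout, $\Sigma_1$ and $\Delta_1$ refer to definability over $H(\omega_2)$ **with $\omega_1$ as the only parameter**.

### Previous results

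Shelah forced the saturation of NS from a Woodin cardinal. Over $M_1$, the canonical inner model with one Woodin cardinal, Friedman and Hoffelner [FH] combined saturation with a $\Delta^1_4$ well-order of the reals. Hoffelner [H21] combined it with the $\Delta_1$-definability of NS. The strongest result of this kind that I know is Hoffelner's theorem [H25] that all three properties can hold together. His construction stores its codes along $\omega_2$ and gives $2^{\aleph_0}=\aleph_2$.

The following related results do not assert saturation.

- Hoffelner and Müller [HM] force over $M_1$ that $\mathrm{MA}_{\omega_1}$ holds, with a $\Delta^1_4$ well-order and $\Sigma^1_n$-uniformization for $n\ge3$.
- Over $L$, projective well-orders with large continuum go back to Harrington [Ha]. Fischer, Friedman and Zdomskyy [FFZ] obtain MA with $2^{\aleph_0}=\aleph_3$ and a lightface $\Delta^1_3$ well-order, and Hoffelner [H26] adds uniformization. These models satisfy $\omega_1=\omega_1^L$, which contradicts saturation.
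- PFA is consistent with NS being $\Delta_1$ in an additional parameter [HLSW].

### The new result

**Main Theorem.** Assume that $M_1$ exists, and let $\delta$ be its Woodin cardinal. In $M_1$, let $\kappa$ be any cardinal with $\operatorname{cf}\kappa\ge\delta$. There is a set-generic extension of $M_1$, preserving $\omega_1$ and all cardinals $\ge\delta$, in which $\delta=\omega_2$ and the following hold.

1. NS is saturated.
2. NS is $\Delta_1$.
3. $H(\omega_2)$ has a $\Delta_1$ well-order whose restriction to the reals is lightface $\Delta^1_4$. There is no boldface $\Sigma^1_3$ well-order of the reals.
4. $2^{\aleph_0}=2^{\aleph_1}=\kappa$.
5. Martin's Axiom holds for σ-linked posets and fewer than $\operatorname{cf}\kappa$ dense sets.
6. If $\kappa$ is regular, $\Sigma^1_n$-uniformization holds for every $n\ge4$.

For $\kappa=\delta$, the extension can be chosen to satisfy full Martin's Axiom as well.

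The main new tool is Theorem 4.4. It makes an arbitrary set of reals an intersection of $\aleph_1$ many $F_\sigma$ sets, in such a way that later iterations of σ-linked posets and tree codings add no point to the intersection. This gives a $\Sigma_1$ set of $\kappa$ addresses at which information can be stored.

Using such intersections is Harrington's idea [Ha]. The new feature is a system of side conditions of bounded order type, which yields the preservation property. Coding by branching or specializing Suslin trees is taken from [FFZ, H21]. The plan of a semiproper preparation followed by ccc coding is from [H21].

## 2. Conventions and quoted results

Reals are elements of $2^\omega$, identified with subsets of $\omega$, and $\oplus$ is the recursive join. The $\Sigma_1$ relations are closed under $\wedge$, $\vee$, $\exists$ and bounded quantifiers. An object $a$ may be used as a parameter whenever $\{a\}$ is $\Sigma_1$.

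Let $K=M_1|\omega_1$. We use only the following information about $M_1$.

**Fact 2.1** ([St], [H21]; see [H25, §2.5]). $M_1$ satisfies GCH and "$\delta$ is Woodin". There is a $\Pi^1_2$ formula which, in every $\omega_1$-preserving generic extension of $M_1$, defines a set $\mathcal I$ of codes for countable initial segments of $K$ whose heights are cofinal in $\omega_1$. In $M_1$ there are a ◇-sequence and a sequence $\langle U_n:n<\omega\rangle$ of normal Suslin trees, both definable over $K$ without parameters, such that all finite level products of distinct $U_n$ are Suslin.

A $\Pi^1_2$ statement is $\Sigma_1$, since it says that its Shoenfield tree on $\omega_1$ has a rank function. The structure $K$ is the union of any sequence of segments coded in $\mathcal I$ with heights cofinal in $\omega_1$. So $\{K\}$ is $\Sigma_1$ in all these extensions. We may therefore use the following as parameters:

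- the sequence $\langle U_n:n<\omega\rangle$;
- a sequence $\langle S_n:n<\omega\rangle$ of disjoint sets stationary in $M_1$, read off from the ◇-sequence;
- the list $\langle d_\xi:\xi<\omega_1\rangle$ of the reals of $K$ in order of construction.

The relation
$$D(w,d)\iff w\text{ codes a countable ordinal }\xi\text{ and }d=d_\xi$$
is $\Sigma^1_3$, because it can be checked in a segment coded in $\mathcal I$.

**Fact 2.2** (Miyamoto [Mi]; see [H21, §§2.1–2.2]). Let $\langle P_\alpha,\dot Q_\alpha\rangle$ be a nice iteration of semiproper forcings.

(a) All $P_\alpha$ and all quotients $P_\beta/G_\alpha$ are semiproper.

(b) A Suslin tree preserved by every iterand is preserved by the iteration.

(c) If $\mu$ is Mahlo and $|P_\alpha|<\mu$ for all $\alpha<\mu$, then $P_\mu$ is the direct limit and is $\mu$-cc.

**Almost disjoint coding.** For $c\subseteq\omega\times2^{<\omega}$, regarded as a real, and $z\in2^\omega$, put
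$$c[z]=\{n:(n,z{\restriction}k)\in c\text{ for only finitely many }k\}.$$
Let $Z\subseteq2^\omega$ and $f:Z\to2^\omega$. Solovay's σ-centered almost disjoint forcing adds $c$ with $c[z]=f(z)$ for all $z\in Z$. Meeting $|Z|+\aleph_0$ dense sets suffices.

## 3. The preparatory model

Say that an ordinal $\gamma$ *codes* a real $r$ if there are a continuous increasing chain $\langle x_\xi:\xi<\omega_1\rangle$ of countable sets with union $\gamma$ and a club $C\subseteq\omega_1$ such that
$$\forall n\ \forall\xi\in C\cap S_n\quad(\operatorname{otp}x_\xi\in S_0\iff n\in r).$$
This is a $\Sigma_1$ relation. It is a variant of the coding in Woodin's $\psi_{AC}$ [W].

**Proposition 3.1.** There is an extension $W$ of $M_1$, by a semiproper $\delta$-cc forcing of size $\delta$, such that:

(i) $\delta=\omega_2=2^{\omega_1}$;

(ii) all Suslin trees of $M_1$ remain Suslin;

(iii) the set $X_0$ of reals coded by ordinals has size $\aleph_2$ and is unchanged in ccc extensions of $W$;

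(iv) NS is saturated in every ccc extension of $W$.

A model with similar properties is built in [H21]. We give a proof based on Shelah's sealing argument and the Chang's conjecture argument of [FMS]. In this section $V=M_1$.

### The iterands

For countable sets, write $x\sqsubseteq y$ if $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. Let $\omega_1\subseteq Z$. Call $E\subseteq[Z]^\omega$ *ample* if, for all large regular $\theta$ and all countable $N\prec H(\theta)$ containing $E$ and $Z$, there is a countable $N'\prec H(\theta)$ with $N\sqsubseteq N'$ and $N'\cap Z\in E$. Ample sets are stationary.

Let $\mathbb C(E)$ consist of the countable continuous increasing chains in $E$ of successor length, ordered by end-extension.

**Lemma 3.2.** If $E$ is ample, then $\mathbb C(E)$ is semiproper and preserves Suslin trees. It adds a continuous chain $\langle x_\xi:\xi<\omega_1\rangle$ in $E$ with union $Z$. For every stationary $B\subseteq E$ of the ground model, $\{\xi:x_\xi\in B\}$ is stationary.

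*Proof.* Let $N\prec H(\theta)$ be countable and contain the forcing, with $N\cap Z\in E$. Any descending sequence of conditions in $N$ meeting all dense open sets in $N$ has a lower bound: take its union and put $N\cap Z$ on top.

It follows that no $\omega$-sequences of ordinals are added. The generic chain covers $Z$, so it has length $\omega_1$, and the lower bound above puts $N\cap Z$ at index $N\cap\omega_1$. Applying this to the models $N'$ given by ampleness proves semiproperness. Applying it to an $N$ that contains a name for a club and has $N\cap Z\in B$ proves the last assertion.

Now let $T\in N$ be Suslin and let $\dot A\in N$ name a maximal antichain of $T$. For a condition $q\in N$, the set
$$\{s\in T:\text{some }q'\le q\text{ forces that }s\text{ extends a member of }\dot A\}$$
is dense open and belongs to $N$. Since $T$ is Suslin, every node of height $N\cap\omega_1$ has a predecessor in this set. There are only countably many such nodes. So we can build the descending sequence to force that each of them extends a member of $\dot A$. Its lower bound forces $\dot A$ to be countable. ∎

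Let $\mathcal H=H((2^{\omega_1})^+)$. We will use the following observation twice.

> $(*)$ Let $N\prec H(\theta)$ be countable, let $N\cap\mathcal H\sqsubseteq y\prec\mathcal H$, and let $A\in N\cap\mathcal H$ and $a\in A\cap y$. Put $N(a)=\{f(a):f\in N,\ \operatorname{dom}f=A\}$. Then $a\in N(a)$ and $N\sqsubseteq N(a)\prec H(\theta)$.

Elementarity follows from the Tarski–Vaught test. No countable ordinals are added, because every $f:A\to\omega_1$ in $N$ belongs to $y$.

**Sealing.** Let $A$ be a maximal antichain of stationary sets. A countable $y\prec\mathcal H$ *catches* $A$ if $y\cap\omega_1\in S$ for some $S\in A\cap y$. Let $B_A$ be the set of countable $x\prec\mathcal H$ such that no countable $y\prec\mathcal H$ with $x\sqsubseteq y$ catches $A$. Call $A$ *good* if $B_A$ is nonstationary, and put
$$E_{\rm seal}=\{x\prec\mathcal H:x\text{ is countable and catches every good }A\in x\}.$$
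If $A\in N$ is good, then $N\cap\mathcal H\notin B_A$. So $(*)$ gives a $\sqsubseteq$-extension of $N$ whose intersection with $\mathcal H$ catches $A$. Repeating this $\omega$ times with bookkeeping shows that $E_{\rm seal}$ is ample.

**Coding.** For a measurable cardinal $\nu$ and a real $r$, let $E_{\nu,r}$ consist of the $x\in[\nu]^\omega$ such that $x\cap\omega_1\in\omega_1$ and
$$\operatorname{otp}x\in S_0\iff x\cap\omega_1\in\textstyle\bigcup_{n\in r}S_n .$$
Using a normal measure, any countable $N\prec H(\theta)$ containing $\nu$ can be enlarged so that $N\cap\nu$ is properly end-extended. Along a continuous $\omega_1$-chain of such enlargements, the order types of the intersections with $\nu$ form a club. This club meets both $S_0$ and $S_1$, so $E_{\nu,r}$ is ample.

### The iteration

Let $\vec P=\langle P_\alpha:\alpha\le\delta\rangle$ be the nice iteration which at stage $\alpha$ does the following:

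1. force with $\mathbb C(E_{\rm seal})$;
2. add a Cohen real $r$;
3. force with $\mathbb C(E_{\nu,r})$, where $\nu$ is the least measurable above $\alpha$.

We take $P_\alpha\in V_\delta$ for $\alpha<\delta$. Let $G$ be $P_\delta$-generic and put $W=V[G]$.

Call $\mu\le\delta$ *closed* if it is Mahlo and $P_\alpha\in V_\mu$ for all $\alpha<\mu$. In that case $\mu=\omega_2=2^{\omega_1}$ in $V[G_\mu]$, and every subset of $\omega_1$ in that model appears before stage $\mu$. This gives (i). Fact 2.2 and Lemma 3.2 give (ii).

For (iii), fix in $W$ a chain $\langle x_\xi\rangle$ for $\gamma<\omega_2$ and put $A_\gamma=\{\xi:\operatorname{otp}x_\xi\in S_0\}$. Any two chains agree on a club. So, in $W$ or in any ccc extension, $\gamma$ codes $r$ exactly when $S_n\setminus A_\gamma$ is nonstationary for $n\in r$ and $S_n\cap A_\gamma$ is nonstationary for $n\notin r$. Thus $\gamma$ codes at most one real. Since ccc forcing preserves stationarity, it creates no new instance of coding. Each stage of $\vec P$ codes a new real, so $|X_0|=\aleph_2$.

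It remains to prove (iv). For $A^*\subseteq V_\delta$, Woodinness gives stationarily many $\mu<\delta$ that are *$A^*$-strong*. This means that for every $\lambda<\delta$ there is an extender embedding $j:V\to M$ with
$$\operatorname{crit}j=\mu,\qquad j(\mu)>\lambda,\qquad V_\lambda\subseteq M,\qquad j(A^*)\cap V_\lambda=A^*\cap V_\lambda .$$
We always let $A^*$ code $\langle P_\alpha:\alpha<\delta\rangle$.

**Lemma 3.3.** Let $\mu$ be closed and $A^*$-strong. Let $\mu\le\beta<\lambda<\delta$, with $\lambda$ inaccessible and $P_\beta\in V_\lambda$, and let $j$ be as above. Put $\mathcal H=H(\mu^+)^{V[G_\mu]}$ and let $a\in V_\lambda[G_\beta]$.

In $V[G_\beta]$ there is a club of $x\in[\mathcal H]^\omega$ with the following property. If $x\in V[G_\mu]$, then in some further generic extension $j$ lifts to $j:V[G_\mu]\to M[G']$, where $G'$ extends $G_\beta$ and
$$M[G']\models\text{"there is a countable }y\prec j(\mathcal H)\text{ with }j(x)\sqsubseteq y\text{ and }a\in y\text{".}$$

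*Proof.* The iterations $\vec P$ and $j(\vec P)$ agree through $\beta$. Hence $R=j(P_\mu)/G_\beta$ is semiproper in $M[G_\beta]$.

In $V[G_\mu]$ choose a $P_\mu$-name $\sigma_b\in V$ for each $b\in\mathcal H$, and put $k(b)=j(\sigma_b)$. Let $\dot{\mathcal H}$ name $\mathcal H$, and let
$$t=(a,R,G_\beta,j(P_\mu),j(\dot{\mathcal H})).$$
Let $\mathfrak A\in M[G_\beta]$ be a sufficiently large $H(\vartheta)^{M[G_\beta]}$, equipped with a well-order. In $V[G_\beta]$, consider the sets $x=N\cap\mathcal H$, where $N\prec H(\theta)$ is countable and contains $\mathfrak A$, $k$ and $t$. These sets include a club.

Suppose that such an $x$ lies in $V[G_\mu]$. It is countable there, since $\omega_1$ is preserved. By the $\mu$-cc, $\{\sigma_b:b\in x\}=e''u$ for some function $e\in V$ with domain an ordinal below $\mu$ and some countable $u\subseteq\operatorname{dom}e$ in $V[G_\mu]$. Then $u\in M[G_\mu]$, so
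$$k''x=j(e)''u\in M[G_\beta].$$

Let $Y$ be the Skolem hull in $\mathfrak A$ of $k''x\cup(x\cap\omega_1)\cup\{t\}$. It belongs to $M[G_\beta]$ and is countable there. Since $Y\subseteq N$, we have $Y\cap\omega_1=x\cap\omega_1$.

Take a generic $g\subseteq R$ containing a $Y$-semigeneric condition, and put $G'=G_\beta*g$. As $P_\mu$ is a direct limit, $j$ lifts. The set $y=Y[g]\cap j(\mathcal H)$ is elementary in $j(\mathcal H)$ and has the same countable ordinals as $x$. It contains $a$, and it contains $j(b)=k(b)^{G'}$ for each $b\in x$. Since $j(x)=j''x$, it is as required. ∎

**NS is saturated in $W$.** Otherwise let $\langle A_i:i<\delta\rangle$ list a maximal antichain without repetition. Choose in $V$ a sequence of names $\dot A_i\in V_\delta$ for its terms, and let $A^*$ also code this sequence.

By the $\delta$-cc, every club in $\delta$ contains a club of $V$. So there is a closed $A^*$-strong $\mu$ such that $\dot A_i\in V_\mu$ for $i<\mu$ and $A=\{A_i:i<\mu\}$ is a maximal antichain in $V[G_\mu]$. Let $\langle x_\xi\rangle$ be the chain through $E_{\rm seal}$ added at stage $\mu$.

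Suppose that $A$ is good in $V[G_\mu]$. Then club many $\xi$ belong to a member of $A\cap x_\xi$. By pressing down, $A_\mu$ has stationary intersection with a single member of $A$. This is impossible.

Thus $B_A$ is stationary in $V[G_\mu]$. It is closed under $\sqsubseteq$-extensions that are elementary in $\mathcal H$, so ampleness shows that $B_A\cap E_{\rm seal}$ is stationary. By Lemma 3.2 and semiproperness of the tail,
$$T=\{\xi:x_\xi\in B_A\text{ and }x_\xi\cap\omega_1=\xi\}$$
is stationary in $W$. Fix $i$ with $T\cap A_i$ stationary.

Apply Lemma 3.3 with $a=A_i$. Take $\beta>\max(\mu,i)$ so that $\dot A_i$ is a $P_\beta$-name, and take $\lambda$ with $\dot A_i\in V_\lambda$. Choose $\xi\in T\cap A_i$ with $x_\xi$ in the resulting club. The agreement between $A^*$ and $j(A^*)$ gives $A_i\in j(A)$. So the model $y$ supplied by the lemma catches $j(A)$. This contradicts $j(x_\xi)\in j(B_A)$.

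**A Chang property.** Let $\mu$ be closed and $A^*$-strong, and work in $V[G_\mu]$. Apply Lemma 3.3 with $\beta=a=\mu$. By elementarity of $j$, club many $x$ have a $\sqsubseteq$-extension $y\prec\mathcal H$ with $\sup(y\cap\mu)>\sup(x\cap\mu)$. Applying $(*)$ successively $\omega_1$ times gives:

> $(**)$ Every countable $N\prec H(\theta)$ is contained in some $N^*\prec H(\theta)$ such that $N^*\cap\omega_1=N\cap\omega_1$ and $\sup(N^*\cap\mu)$ has uncountable cofinality.

**Saturation survives ccc forcing.** In $W$, suppose that a condition $q$ of a ccc poset forces $\langle\dot B_i:i<\delta\rangle$ to be an antichain of stationary sets. For $i\ne k$ choose a club $C_{ik}\in W$ with $q\Vdash\dot B_i\cap\dot B_k\cap C_{ik}=\emptyset$. Each set
$$T_i=\{\xi:\exists q'\le q\ (q'\Vdash\xi\in\dot B_i)\}$$
is stationary.

By saturation, the decreasing sequence $\langle\bigvee_{i\ge\alpha}[T_i]:\alpha<\delta\rangle$ in $P(\omega_1)/\mathrm{NS}$ has an eventual value $[S]\neq0$. Each of these suprema is a diagonal union of $\aleph_1$ of its terms. So there are functions $e_\alpha:\omega_1\to\delta\setminus\alpha$ and clubs $C_\alpha$ such that
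$$\forall\xi\in S\cap C_\alpha\ \exists\eta<\xi\quad\xi\in T_{e_\alpha(\eta)}.$$

By the $\delta$-cc, there is a closed $A^*$-strong $\mu$ such that $\operatorname{ran}e_\alpha\subseteq\mu$ for $\alpha<\mu$, and such that $V[G_\mu]$ contains $S$ and the restrictions to $\mu$ of the sequences $\langle T_i\rangle,\langle C_{ik}\rangle,\langle e_\alpha\rangle,\langle C_\alpha\rangle$. In $V[G_\mu]$ take $N$ containing these objects with $\xi=N\cap\omega_1\in S$, and take $N^*$ as in $(**)$.

The ordinal $\xi$ lies in every club of $\omega_1$ that belongs to $N^*$. Hence $I=\{i\in N^*\cap\mu:\xi\in T_i\}$ is cofinal in $N^*\cap\mu$, and so is uncountable. Also $\xi\in C_{ik}$ for distinct $i,k\in I$. Conditions $q_i\le q$ forcing $\xi\in\dot B_i$, for $i\in I$, are therefore pairwise incompatible. This contradicts the ccc and proves Proposition 3.1. ∎

## 4. Trees and a rigid set of reals

### Independent trees

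We take all Suslin trees to be rooted and pruned, so that every node has uncountably many extensions. Every node then has incomparable extensions. So the tree has no uncountable chain in any $\omega_1$-preserving extension in which it is still ccc. A family of Suslin trees is *independent* if every finite product of distinct members is ccc.

Let $Q^1(T)$ be the forcing $T$, which adds an uncountable chain. Let $Q^0(T)$ consist of the finite partial functions $T\to\omega$ that are injective on chains. This forcing makes $T$ special, and it is ccc for any tree without uncountable chains [BMR]. Both posets are absolute.

**Lemma 4.1.** Let $\mathcal T$ be independent, $\mathcal S\subseteq\mathcal T$ and $\varepsilon:\mathcal S\to2$. The finite support product $\prod_{T\in\mathcal S}Q^{\varepsilon(T)}(T)$ is ccc and forces that $\mathcal T\setminus\mathcal S$ is independent.

*Proof.* For the ccc it suffices to consider finite $\mathcal S$. The product of the trees with $\varepsilon(T)=1$ is ccc and leaves each remaining tree Suslin. The product of the other factors is the specializing poset of the disjoint union of the remaining trees, so it is then ccc. For the last assertion, apply the first with finitely many extra factors $Q^1(T)$. ∎

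**Lemma 4.2.** If $\mathcal U$ is independent, then after adding $\kappa$ Cohen reals it extends to an independent family with $\kappa$ additional trees.

*Proof.* Fix a coherent sequence of injections $e_\beta:\beta\to\omega$ for $\beta<\omega_1$. If $c\in\omega^\omega$ is Cohen generic, then
$$T(c)=\{c\circ(e_\beta{\restriction}\alpha):\alpha\le\beta<\omega_1\}$$
is Suslin. This is Todorcevic's proof of a theorem of Shelah; see [J, Theorem 28.12].

If $R$ is a ground model ccc poset, the same theorem applies after forcing with $R$. Commuting $R$ with Cohen forcing shows that $R\times T(c)$ is ccc in the Cohen extension. Induction now handles finitely many Cohen reals, and the remaining Cohen reals preserve the ccc. Finally, prune the trees. ∎

A sequence $\langle T_n:n<\omega\rangle$ *displays* a real $z$ if $T_n$ has an uncountable chain whenever $z(n)=1$ and is special whenever $z(n)=0$. This relation is $\Sigma_1$ and persists to $\omega_1$-preserving extensions. A sequence displays at most one real. To *write* $z$ on the sequence is to force with the finite support product $\prod_nQ^{z(n)}(T_n)$.

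### The forcing $\mathbb H(X)$

Let $X=\{x_i:i<\kappa\}\subseteq2^\omega$ be listed without repetition. A condition of $\mathbb H(X)$ is a finite partial function on $\omega_1\times\omega$ whose value at $(\xi,n)$ is a triple $(O,E,Y)$ such that:

- $O\subseteq2^\omega$ is clopen;
- $E\subseteq\kappa$ is finite, and $x_i\in O$ for all $i\in E$;
- $Y\subseteq\kappa\setminus E$ has order type less than the ordinal power $\omega^{\xi+1}$.

A condition is strengthened by enlarging its domain, shrinking the sets $O$, and enlarging the sets $E$ and $Y$. We will use that the sets of ordinals of order type less than a fixed $\omega^\zeta$ are closed under finite unions.

Let $F_{\xi,n}$ be the intersection of the clopen sets occurring at $(\xi,n)$ in the generic filter. In further extensions we reinterpret it as the intersection of the same clopen sets.

Given $i$ and $\xi$, any condition can be extended by putting $(2^\omega,\{i\},\emptyset)$ at an unused coordinate $(\xi,n)$. Hence
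$$X\subseteq\bigcap_{\xi<\omega_1}\bigcup_{n<\omega}F_{\xi,n}.\tag{1}$$

**Lemma 4.3.** $\mathbb H(X)$ is Knaster.

*Proof.* Let $p_\alpha$, $\alpha<\omega_1$, be conditions, and write $p_\alpha(\rho)=(O^\alpha_\rho,E^\alpha_\rho,Y^\alpha_\rho)$. Thin out so that the domains form a Δ-system with root $R$. For each $\rho\in R$, arrange that $O^\alpha_\rho$ is constant and that the sets $E^\alpha_\rho$ form a Δ-system with root $E_\rho$. Put
$$u_\alpha=\bigcup_{\rho\in R}(E^\alpha_\rho\setminus E_\rho),\qquad Y_\alpha=\bigcup_{\rho\in R}Y^\alpha_\rho .$$
There is a fixed $\zeta<\omega_1$ with $\operatorname{otp}Y_\alpha<\omega^\zeta$ for all $\alpha$.

Each ordinal lies in at most $|R|$ of the sets $u_\alpha$. After thinning and reindexing, the $u_\alpha$ are pairwise disjoint and of equal size, and for each $l$ their $l$-th elements increase with $\alpha$. It follows that
$$Z_\beta=\{\alpha:u_\alpha\cap Y_\beta\ne\emptyset\}$$
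has order type less than $\omega^\zeta$.

Call $I\subseteq\omega_1$ *free* if $\alpha\notin Z_\beta$ for all distinct $\alpha,\beta\in I$. There is an uncountable free set. This is a case of a theorem of Erdős and Specker [ES], and we recall the proof.

Suppose that all free sets are countable. For $\eta<\omega^\zeta$, recursively choose a maximal free subset $I_\eta$ of a tail of $\omega_1$, where the tail lies above all earlier $I_{\eta'}$ and all $Z_\alpha$ with $\alpha\in I_{\eta'}$. Take $\beta$ above all the $I_\eta$ and all $Z_\alpha$ with $\alpha\in\bigcup_\eta I_\eta$. By maximality, $Z_\beta$ meets every $I_\eta$. Then $\operatorname{otp}Z_\beta\ge\omega^\zeta$, a contradiction.

For distinct $\alpha,\beta$ in a free set, $E^\alpha_\rho\cap Y^\beta_\rho=\emptyset$ for all $\rho\in R$. So taking unions of the $E$-parts and of the $Y$-parts gives a common extension of $p_\alpha$ and $p_\beta$. ∎

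**Theorem 4.4 (Rigidity).** Let $\mathcal T$ be an independent family in the ground model. Let $\mathbb P$ be a finite support iteration whose first iterand is $\mathbb H(X)$. Suppose that each later iterand $\dot Q_\gamma$ is of one of two types:

(L) it is forced to be σ-linked;

(T) it is $Q^{\dot\varepsilon_\gamma}(T_\gamma)$, where $\dot\varepsilon_\gamma$ names a bit and $T_\gamma\in\mathcal T$, with distinct trees at distinct coordinates.

Then $\mathbb P$ is ccc and forces $X=\bigcap_{\xi<\omega_1}\bigcup_{n<\omega}F_{\xi,n}$.

*Proof.* For each coordinate $\gamma$ of type (L), fix names $\dot L_{\gamma,m}$, $m<\omega$, for linked sets covering $\dot Q_\gamma$. Call $p$ *determined* if at each nonzero $\gamma$ in its support the following holds.

- For type (L), there is a label $m$ such that $p{\restriction}\gamma\Vdash p(\gamma)\in\dot L_{\gamma,m}$.
- For type (T), there are a label $\varepsilon$ and an entry $s\in Q^\varepsilon(T_\gamma)$ such that $p{\restriction}\gamma\Vdash\dot\varepsilon_\gamma=\varepsilon\wedge p(\gamma)=\check s$.

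Determined conditions are dense, by induction on the length of the iteration. Fix labels and entries for each of them. Two determined conditions *match* if on their common nonzero support their labels agree and their entries are compatible. We need two observations.

(A) *Among any $\omega_1$ determined conditions, two match.* Thin out so that the supports form a Δ-system and the labels on the root are constant. The tuples of entries on the root then lie in one finite product, which is ccc by Lemma 4.1.

(B) *If $p$ and $q$ match and $h\le p(0),q(0)$, then $p$ and $q$ have a common extension with first coordinate $h$.* Build it coordinate by coordinate. At each common coordinate, the part already built forces the two values to be compatible, so we can choose a name for a common extension.

Together with Lemma 4.3, these show that $\mathbb P$ is ccc.

By (1), it remains to refute that some $p^*$ forces $\tau\in\bigcap_\xi\bigcup_nF_{\xi,n}$ and $\tau\notin X$. We recursively choose, for $\beta<\omega_1$,

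- a determined condition $p_\beta\le p^*$,
- a coordinate $\rho_\beta=(\xi_\beta,n_\beta)\in\operatorname{dom}p_\beta(0)$, with the $\xi_\beta$ strictly increasing,
- a clopen set $B_\beta$.

Writing $E_\beta$ for the $E$-part of $p_\beta(0)$ at $\rho_\beta$, we require
$$p_\beta\Vdash\tau\in F_{\rho_\beta}\setminus B_\beta,\qquad x_i\in B_\beta\ \text{ for all }i\in E_\beta\cap\bigcup_{\alpha<\beta}E_\alpha.\tag{2}$$

At step $\beta$, the set $Z=\bigcup_{\alpha<\beta}E_\alpha$ is countable. Choose $\xi_\beta$ above the earlier $\xi_\alpha$ with $\operatorname{otp}Z<\omega^{\xi_\beta+1}$. Extend $p^*$ to force $\tau\in F_{\xi_\beta,n_\beta}$ for some $n_\beta$, and to have a value $(O,E,Y)$ at $\rho_\beta$. Replace $Y$ by $Y\cup(Z\setminus E)$, which is allowed by the choice of $\xi_\beta$. From now on no new member of $Z$ can enter the $E$-part at $\rho_\beta$.

Since $\tau$ is forced to differ from the finitely many $x_i$ with $i\in E$, we can extend again to force $\tau\notin B_\beta$ for some clopen $B_\beta$ containing them. Finally extend to a determined condition $p_\beta$. Then $E_\beta\cap Z\subseteq E$, so (2) holds.

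Pass to an uncountable set of indices on which the $p_\beta(0)$ are pairwise compatible and their domains form a Δ-system whose root contains none of the $\rho_\beta$. By (A), choose $\alpha<\beta$ in this set such that $p_\alpha$ and $p_\beta$ match. We have $\rho_\alpha\notin\operatorname{dom}p_\beta(0)$ and $\rho_\beta\notin\operatorname{dom}p_\alpha(0)$. So there is $h\le p_\alpha(0),p_\beta(0)$ that agrees with $p_\alpha(0)$ at $\rho_\alpha$ and with $p_\beta(0)$ at $\rho_\beta$.

By (2), the finite sets $\{x_i:i\in E_\alpha\}\setminus B_\beta$ and $\{x_i:i\in E_\beta\}\setminus B_\beta$ are disjoint. Let $C$ be a clopen set containing the first and missing the second. Strengthen $h$ by intersecting its clopen set at $\rho_\alpha$ with $B_\beta\cup C$, and its clopen set at $\rho_\beta$ with $B_\beta\cup(2^\omega\setminus C)$. The result is a condition $h'$, and
$$h'\Vdash F_{\rho_\alpha}\cap F_{\rho_\beta}\subseteq B_\beta .$$
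By (B), $p_\alpha$ and $p_\beta$ have a common extension with first coordinate $h'$. It forces both $\tau\in B_\beta$ and $\tau\notin B_\beta$, a contradiction. ∎

## 5. Two lemmas on projective definability

**Lemma 5.1.** Work in an $\omega_1$-preserving generic extension of $M_1$. Suppose that every $\omega_1$-sequence of reals has the form $\langle c[d_\xi]:\xi<\omega_1\rangle$. Then every $\Sigma_1$ relation on the reals is lightface $\Sigma^1_4$.

*Proof.* Let $\varphi$ be a $\Sigma_1$ formula and $x\subseteq\omega$. We claim that $\varphi(x,\omega_1)$ holds if and only if there are hereditarily countable objects
$$s_\xi=(N_\xi,\alpha_\xi,\langle\pi_{\eta\xi}:\eta<\xi\rangle),\qquad\xi<\omega_1,$$
with the following properties.

- $N_\xi$ is transitive, contains $x$ and the ordinal $\alpha_\xi\ge\omega+\xi$, and satisfies $\varphi(x,\alpha_\xi)$.
- For $\eta<\xi$, the map $\pi_{\eta\xi}:N_\eta\to N_\xi$ is elementary, fixes $x$ and all ordinals below $\alpha_\eta$, and sends $\alpha_\eta$ to $\alpha_\xi$.
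- $\pi_{\zeta\xi}=\pi_{\eta\xi}\circ\pi_{\zeta\eta}$ for $\zeta<\eta<\xi$.

If $\varphi(x,\omega_1)$ holds, collapse an increasing chain of countable elementary submodels of $H(\omega_2)$. Conversely, the direct limit of such a system is well-founded, since any countably many of its elements come from one $N_\xi$. In its transitive collapse, $x$ is sent to $x$ and each $\alpha_\xi$ is sent to $\omega_1$. So $\varphi(x,\omega_1)$ holds by upward absoluteness.

Each requirement involves only $x$, two ordinals $\eta,\xi$, and the objects $s_\eta,s_\xi$. In real codes, the requirements and the validity of the codes are expressed by a $\Pi^1_2$ formula $\Theta$. By hypothesis, $\varphi(x,\omega_1)$ is therefore equivalent to
$$\exists c\ \forall w,w',d,d'\ \big(D(w,d)\wedge D(w',d')\to\Theta(x,w,w',c[d],c[d'])\big).$$
Since $D$ is $\Sigma^1_3$, this formula is $\Sigma^1_4$. ∎

The next lemma is a version of the Martin–Solovay absoluteness argument.

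**Lemma 5.2.** If NS is saturated, then $\Sigma^1_3$ statements with real parameters are absolute between $V$ and its ccc extensions.

*Proof.* Upward absoluteness follows from Shoenfield's theorem. Suppose that a ccc poset $P$ forces $\psi(\dot y,a)$, where $\psi$ is $\Pi^1_2$. Let $\dot f$ name a rank function on the corresponding Shoenfield tree on $\omega_1$. Fix $\aleph_1$ countable maximal antichains deciding all values of $\dot y$ and $\dot f$.

Choose $Q\subseteq P$ of size at most $\aleph_1$ that includes these antichains and in which any two $P$-compatible elements are compatible. A $Q$-generic filter meets the antichains, and so determines objects $y$ and $f$. Any finitely many of their values are forced by one condition of $P$. Hence $f$ ranks the Shoenfield tree for $y$, and $\psi(y,a)$ holds.

Let $A\subseteq\omega_1$ code $a$, a copy of $Q$, and this $Q$-name for $y$. By Shoenfield's theorem, $Q$ forces $\exists y\,\psi(y,a)$ over $L[A]$.

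Let $j:V\to M$ be a generic ultrapower by NS. It is well-founded by saturation. It restricts to a nontrivial embedding of each $L[x]$, so every real of $V$ has a sharp. By elementarity, the same holds in $M$.

Now $A=j(A)\cap\omega_1^V$ is hereditarily countable in $M$. Thus $P(Q)\cap L[A]$ is countable in $M$, and $M$ contains a $Q$-generic filter over $L[A]$. By Shoenfield's theorem, $M\models\exists y\,\psi(y,a)$. By elementarity, so does $V$. ∎

## 6. Proof of the Main Theorem

Start with the model $W$ of Proposition 3.1. By GCH in $M_1$ and the $\delta$-cc, $\kappa^{<\operatorname{cf}\kappa}=\kappa$ in $W$. We describe two versions of the construction at once. **Version L** works for every $\kappa$ in the theorem. **Version M** is for $\kappa=\delta$ and gives full MA.

### The construction

**Step 1.** Add $\kappa$ Cohen reals, obtaining $W_1$. By Lemma 4.2, fix there an independent family
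$$\mathcal T=\{U_n:n<\omega\}\cup\{T_{\alpha,n}:\alpha<\kappa,\ n<\omega\},$$
where each $T_{\alpha,n}$ has underlying set $\omega_1$. Call $\langle T_{\alpha,n}:n<\omega\rangle$ *block $\alpha$*, and let $B_\alpha\subseteq\omega_1$ code it by Gödel pairing.

Fix a set of distinct reals $X=\{x_\alpha:\alpha<\kappa\}$ in $W_1$. In Version M, take $X=X_0$.

**Step 2.** In Version L, force with $\mathbb H(X)$. In Version M, do nothing.

**Step 3.** By almost disjoint coding, add $r=c_0\oplus c_1\oplus c_2$ such that:

- in Version L, $c_0[d_\xi]$ codes the sequence of closed sets $\langle F_{\xi,n}:n<\omega\rangle$;
- $0\in c_1[x_\alpha\oplus d_\xi]$ if and only if $\xi\in B_\alpha$;
- $0\in c_2[x_\alpha\oplus x_\beta]$ if and only if $\alpha<\beta$.

**Step 4.** Write $r$ on $\langle U_n:n<\omega\rangle$.

**Step 5.** Perform a finite support iteration with $\kappa$ stages, defined as follows.

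A *message* is a tuple $\langle0,i,c\rangle$ or $\langle1,k,x,y\rangle$, where $i<2$, $k<\omega$, and $c,x,y$ are reals. Code messages recursively and injectively by reals different from the constant sequence $1$. We call that constant sequence the *blank*.

Say that $c$ *represents* $a$ if there is a surjection $h:\omega_1\to\operatorname{trcl}(\{a\})$ such that
$$h(\eta)\in h(\xi)\iff0\in c[d_\eta\oplus d_\xi].$$
This relation is $\Sigma_1$ and is absolute between our models. A real represents at most one set.

Let $\langle\varphi_k(x,y):k<\omega\rangle$ list the $\Sigma^1_4$ formulas. A block is *unused* if we have not yet written on it. At each stage, bookkeeping presents one of the following tasks.

**(a) A set $a\in H(\omega_2)$.** Suppose that no message $\langle0,i,c\rangle$ with $c$ representing $a$ has been written. Add a real $c$ representing $a$ by almost disjoint coding. Select the message $\langle0,i,c\rangle$, where $i=1$ exactly if $a$ is a stationary subset of $\omega_1$.

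**(b) A pair $(k,x)$.** Suppose that no message $\langle1,k,x,y\rangle$ has been written, and that the current model has some $y$ with $\varphi_k(x,y)$. Select $\langle1,k,x,y\rangle$ for one such $y$.

**(c) A poset $Q$ on an ordinal below $\operatorname{cf}\kappa$.** In Version L, force with $Q$ if it is σ-linked. In Version M, if $Q$ is ccc, there are two cases.

- If $Q\times R$ is ccc for every finite product $R$ of distinct trees from unused blocks, force with $Q$.
- Otherwise choose such an $R$ with $Q\times R$ not ccc. Since $R$ is ccc by Claim 6.1 below, some $t\in R$ forces that $Q$ is not ccc. Write the blank on the finitely many blocks involved in $R$, forcing below $t$. This adds an uncountable antichain to $Q$.

Destroying the ccc of a harmful poset in this way is an idea of Abraham and Shelah [AS].

**Every stage ends** by writing on the least unused block. We write the selected message if there is one, and the blank otherwise.

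In Version L, stage $\alpha$ uses exactly block $\alpha$. In Version M, each stage uses finitely many blocks. In both versions an unused block is always available, and every block is eventually used.

**Claim 6.1.** The forcing is ccc, and at each stage the trees in unused blocks are independent.

*Proof.* Knaster posets preserve independence. So do the writing steps, by Lemma 4.1. The first case of (c) in Version M preserves it by hypothesis. The ccc passes through finite support limits.

Let $\lambda$ be a limit stage. Suppose that $p$ forces the factors of a given finite product $R$ to lie in blocks unused at $\lambda$. Consider $\omega_1$ pairs $(p_\eta,t_\eta)$ with $p_\eta\le p$ and $t_\eta\in R$. Thin out so that the supports form a Δ-system, and choose $\alpha<\lambda$ above its root and above the support of $p$. By induction $p$ forces $R$ to be ccc at stage $\alpha$, so two of the pairs $(p_\eta{\restriction}\alpha,t_\eta)$ are compatible. The corresponding original pairs are then compatible. Thus $p$ forces $R$ to be ccc at stage $\lambda$. ∎

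Since $\kappa^{<\operatorname{cf}\kappa}=\kappa$, all initial parts of the forcing have dense subsets of size at most $\kappa$, and there are at most $\kappa$ nice names for tasks. We choose the bookkeeping so that every task in an intermediate model is presented at unboundedly many stages.

Let $W^*$ be the final model. By the ccc, every subset of an ordinal below $\operatorname{cf}\kappa$ appears at an intermediate stage. In particular, so does every member of $H(\omega_2)^{W^*}$.

### Reading the blocks

**Claim 6.2.** In $W^*$ the following relations are $\Sigma_1$:
$$u\lhd v\iff u=x_\alpha\text{ and }v=x_\beta\text{ for some }\alpha<\beta<\kappa,$$
$$\mathrm{Wr}(u,z)\iff u=x_\alpha\text{ for some }\alpha,\text{ and }z\text{ was written on block }\alpha .$$

*Proof.* The real $r$ is the unique real displayed by $\langle U_n\rangle$, so $\{r\}$ is $\Sigma_1$.

Next, $X$ is $\Sigma_1$. In Version M this follows from Proposition 3.1(iii). In Version L, regard each writing step as an iteration of length $\omega$. Then Steps 2–5 form an iteration over $W_1$ of the kind in Theorem 4.4. Hence
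$$u\in X\iff\forall\xi<\omega_1\ \exists n\ (u\in F_{\xi,n}),$$
and the closed sets are recovered from $r$ and $K$.

The relation $\lhd$ is read from $X$ and $c_2$. For $u=x_\alpha$, block $\alpha$ is recovered from $u$, $c_1$ and $K$. Every block displays the real written on it and no other. So $\mathrm{Wr}(u,z)$ holds exactly when $u\in X$ and the block recovered from $u$ displays $z$. ∎

### Verification

**Items 1 and 4.** $W^*$ is a ccc extension of $W$, so NS is saturated. The same holds in every intermediate model of the construction. Step 1 adds $\kappa$ reals, and counting nice names gives $2^{\aleph_1}\le\kappa$.

**Item 5 and MA.** Consider a σ-linked poset (in Version M, any ccc poset) with fewer than $\operatorname{cf}\kappa$ dense sets. Passing to an elementary suborder, we may assume that it is a poset $Q$ on an ordinal below $\operatorname{cf}\kappa$. The poset, the dense sets and, in Version L, its linked decomposition all appear at some stage. The task $Q$ is presented later.

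In Version L we then force with $Q$. In Version M, $Q$ is ccc at that stage. The second case of (c) cannot occur, because $Q$ is ccc in $W^*$. So again we force with $Q$ and obtain the required filter.

In particular, almost disjoint coding shows that the hypothesis of Lemma 5.1 holds in $W^*$.

**Item 2.** For each $a\in H(\omega_2)$, exactly one block carries a message $\langle0,i,c\rangle$ with $c$ representing $a$. Stationarity is absolute between the intermediate models and $W^*$. Therefore $a$ is a stationary subset of $\omega_1$ if and only if
$$\exists u,c\ \big(\mathrm{Wr}(u,\langle0,1,c\rangle)\wedge c\text{ represents }a\big).$$
This is $\Sigma_1$. Nonstationarity is also $\Sigma_1$, so NS is $\Delta_1$.

**Item 3.** Let $\operatorname{ad}(a)$ be the unique $u$ such that $\mathrm{Wr}(u,\langle0,i,c\rangle)$ holds for some $i$ and some $c$ representing $a$. This is an injection of $H(\omega_2)$ into $X$ with $\Sigma_1$ graph. Hence
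$$a<^*b\iff\operatorname{ad}(a)\lhd\operatorname{ad}(b)$$
defines a $\Sigma_1$ well-order. Being total, it is $\Delta_1$. By Lemma 5.1 its restriction to the reals is $\Sigma^1_4$, hence $\Delta^1_4$.

Suppose that a $\Sigma^1_3$ formula with a real parameter $b$ well-orders the reals of $W^*$. Choose an intermediate model $W'$ containing $b$ at which task (c) adds a Cohen real $c$. By Lemma 5.2 applied in $W'[c]$, the same formula well-orders the reals of $W'[c]$. Then $c$ is definable there from $b$ and an ordinal. The homogeneity of Cohen forcing gives $c\in W'$, a contradiction.

**Item 6 for $n=4$.** By Lemma 5.2, a $\Sigma^1_4$ statement true in an intermediate model remains true in $W^*$. Conversely, a $\Sigma^1_4$ statement true in $W^*$ holds in every intermediate model containing its parameters and a witness. So, by task (b), the relation
$$\exists u\ \mathrm{Wr}(u,\langle1,k,x,y\rangle)$$
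uniformizes $\varphi_k$. It is $\Sigma^1_4$ by Lemma 5.1.

**Item 6 for $n\ge5$.** We adapt Addison's argument for $L$. Assume that $\kappa$ is regular. Let $R(x,y)\iff\exists z\,\theta(x,y,z)$, with $\theta\in\Pi^1_{n-1}$. Write $\neg\theta(x,y,z)$ as $\exists v\,\chi(x,y,z,v)$, with $\chi\in\Pi^1_{n-2}$. Define $R^*(x,y)$ by
$$\exists z,c\ \Big[\theta(x,y,z)\ \wedge\ \forall y',z'\ \big(y'\oplus z'<^*y\oplus z\to\chi(x,y',z',c[y'\oplus z'])\big)\Big].$$
Since $<^*$ is $\Sigma^1_4$ on the reals and $n\ge5$, this relation is $\Sigma^1_n$.

If $z,c$ witness $R^*(x,y)$, then $y\oplus z$ is the $<^*$-least pair satisfying $\theta(x,y,z)$. Conversely, that least pair has fewer than $\kappa$ predecessors. Choose a witness $v$ to $\neg\theta$ for each preceding pair. By item 5 and almost disjoint coding, a single real $c$ codes all these choices. Thus $R^*$ uniformizes $R$.

Absorbing real parameters into $x$ gives the boldface versions. This completes the proof of the Main Theorem. ∎

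## 7. Limits of the result

Known results show that MA cannot be replaced by BPFA in the Main Theorem. Saturation implies that every subset of $\omega_1$ has a sharp. Under BPFA, the mouse reflection theorem of Claverie and Schindler [CS] then gives $P(\omega_1)^\#$. Friedman and Wu observed that saturation together with $P(\omega_1)^\#$ prevents NS from being $\Delta_1$ in the parameter $\omega_1$; see the introduction of [H21].

I do not know whether items 1–3 are consistent with full MA and $2^{\aleph_0}>\aleph_2$.
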